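\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Spt}{Spt}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The lower singular Wiener bound for arbitrary media}
\author{Claude}
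\date{Autonomous unpublished manuscript}
\keywords{Effective conductance, singular media, reticulation, modulus of path families, asymptotic cycles, homogenization}
\subjclass{35B27, 49Q20, 49Q10}

\begin{abstract}
We determine the kernel of the effective tensor of an arbitrary periodic conductive medium, that is, of any positive semi-definite matrix-valued measure on the torus. For coercive isotropic networks of finite length, Huang identified this kernel with the orthogonal complement of the homotopy classes in the support. We remove coercivity, isotropy and finite length: the identity holds for every one-dimensional medium, once path families of zero modulus are discarded. It fails beyond $\sigma$-finite length, and we show that it becomes true for all media when homotopy classes are replaced by asymptotic classes. In the plane the surviving homotopy classes are exactly the lattice points in the range of the effective tensor, so that resilience is equivalent to reticulation with no assumption on the medium. For networks of finite total resistance we also prove a harmonic mean lower bound, with the optimal constant in every dimension.
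\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In which directions does a periodic mixture conduct, if its conductive material may be spread over an arbitrarily thin or rough set? For a uniformly elliptic matrix field $A$ on $\T^n=\R^n/\Z^n$ it conducts in all directions, because the effective tensor obeys the classical Wiener bound \cite[Section 1.6]{JKO}
\[
\Big(\int_{\T^n}A^{-1}\,dx\Big)^{-1}\le Q(A)\le\int_{\T^n}A\,dx.
\]
For singular mixtures, such as the vein network of a leaf, the left side degenerates and the answer depends on geometry.

Let us recall the setting of Huang \cite{H}. A \emph{medium} is a positive semi-definite matrix-valued Radon measure $\theta$ on $\T^n$. We write $d\theta=\sigma\,d\mu$, where $\mu=\Tr\theta$ and $\Tr\sigma=1$. The \emph{effective tensor} is the symmetric matrix given by
\begin{equation}\label{eq.Q}
p\cdot Q(\theta)p=\inf_{\varphi\in C^\infty(\T^n)}\int_{\T^n}(\nabla\varphi+p)\cdot\sigma(\nabla\varphi+p)\,d\mu .
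\end{equation}
It satisfies the singular Wiener bound $0\le Q(\theta)\le\theta(\T^n)$. The lower attainability problem is to describe $\ker Q(\theta)$. Huang \cite[Section 6]{H} solved it for
\begin{equation}\label{eq.huangclass}
d\theta=aI\,d\Ha^1|_\Gamma,\qquad \Gamma\text{ closed},\quad \Ha^1(\Gamma)<\infty,\quad a\ge c>0 .
\end{equation}
If $H_\Gamma\subset\Z^n$ denotes the set of homotopy classes of continuous closed paths in $\Gamma$, the result is
\begin{equation}\label{eq.huang}
\ker Q(\theta)=H_\Gamma^\perp .
\end{equation}
For $n=2$ it follows that $\theta$ is \emph{resilient}, meaning $Q(\theta)>0$, exactly when $\Gamma$ is \emph{reticulate}, meaning that the classes in one component of $\Gamma$ span the plane.

In this paper we solve the lower attainability problem for all media. Outside the class \eqref{eq.huangclass} the answer cannot depend on the support alone: the weights $1$ and $\sin^2\pi x$ on $\T^1$ have the same support, and only the first conducts. We therefore let the medium decide which paths count, following Fuglede's idea of exceptional path families \cite{Fu}. Put
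\[
|\xi|_\sigma=(\xi\cdot\sigma\xi)^{1/2},\qquad |v|_*=\sup\{\xi\cdot v\ ;\ |\xi|_\sigma\le1\}\in[0,\infty].
\]
Both quantities depend on the point of $\T^n$. A \emph{cost} is a Borel function $\rho:\T^n\to[1,\infty]$ with $\int\rho^2d\mu<\infty$. A Lipschitz path $\gamma$ is \emph{$\rho$-finite} if
\[
L_\rho(\gamma):=\int\rho(\gamma(t))\,|\gamma'(t)|_*\,dt<\infty\qquad(\text{with }\infty\cdot0=0).
\]
A \emph{trajectory} is a Lipschitz map $\gamma:\R\to\T^n$ whose lift $\tilde\gamma$ to $\R^n$ has an \emph{asymptotic class} $[\gamma]=\lim_{|t|\to\infty}\tilde\gamma(t)/t$. It is \emph{$\rho$-finite} if $L_\rho(\gamma|_{[-T,T]})=O(T)$ as $T\to\infty$.

\begin{definition}\label{d.classes}
A family of paths or trajectories is \emph{negligible} if there is a cost $\rho$ for which none of its members is $\rho$-finite. We define
\begin{align*}
H_\theta&=\{q\in\Z^n\ ;\ \text{the family of closed paths of homotopy class $q$ is not negligible}\},\\
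S_\theta&=\{v\in\R^n\ ;\ \text{for no neighborhood $U$ of $v$ is the family of trajectories with $[\gamma]\in U$ negligible}\}.
\end{align*}
\end{definition}

For an isotropic medium, a family of paths is negligible when it has zero $2$-modulus with respect to $\mu$. Our first result has no assumption on the medium.

\begin{lettertheorem}[See Theorem \ref{t.general}]\label{t.A}
Every medium on $\T^n$ satisfies $\ker Q(\theta)=S_\theta^\perp$.
\end{lettertheorem}

The next question is when closed paths suffice. Call $\theta$ \emph{one-dimensional} if $\mu$ is concentrated on a Borel set of $\sigma$-finite $\Ha^1$ measure. This holds whenever $\limsup_{r\to0}\mu(B_r(x))/r>0$ for $\mu$-a.e.\ $x$. Such a medium may be anisotropic and degenerate, and its support may be the whole torus.

\begin{lettertheorem}[See Theorem \ref{t.loop}, Corollary \ref{c.strata} and Example \ref{ex.denjoy}]\label{t.B}
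Every one-dimensional medium on $\T^n$ satisfies
\begin{equation}\label{eq.main}
\ker Q(\theta)=H_\theta^\perp .
\end{equation}
The identity persists if one adds countably many locally elliptic layers on $C^1$ submanifolds of any dimensions. As a condition on size, $\sigma$-finite length is optimal: for $n\ge2$ and every gauge function $h(r)=o(r)$, the identity fails for an isotropic medium with $\Ha^h(\Spt\theta)=0$.
\end{lettertheorem}

In the plane we can compute $H_\theta$ for every medium.

\begin{lettertheorem}[See Theorem \ref{t.plane}]\label{t.C}
Every medium on $\T^2$ satisfies
\[
H_\theta=\Z^2\cap\Img Q(\theta).
\]
In particular, $\theta$ is resilient if and only if $H_\theta=\Z^2$, and in this case $\Spt\theta$ is reticulate.
\end{lettertheorem}

Thus resilience is equivalent to reticulation for all planar media, provided that reticulation is read in the sense of Definition \ref{d.classes}. Moreover, \eqref{eq.main} fails in the plane exactly when $\Img Q(\theta)$ is a line of irrational slope. Theorem \ref{t.C} is false for every $n\ge3$, where a resilient medium may have no noncontractible closed path in its support (Example \ref{ex.denjoy}).

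Our last result recovers \eqref{eq.huang} under a weaker assumption than coercivity, and restores the harmonic mean in the lower bound.

\begin{lettertheorem}[See Theorem \ref{t.network}]\label{t.D}
Let $d\theta=aI\,d\Ha^1|_\Gamma$ be a medium with $\Gamma$ closed and total resistance $R=\int_\Gamma a^{-1}d\Ha^1<\infty$. Then $H_\theta=H_\Gamma$, so \eqref{eq.huang} holds. If $H_\Gamma$ spans $\R^n$, then
\[
\det Q(\theta)\ge\frac{1}{\kappa_nR^n}.
\]
The constant $\kappa_n\le1/n!$, defined in \eqref{eq.kappa}, is optimal for every $n$. Its first values are $\kappa_1=1$, $\kappa_2=1/3$ and $\kappa_3=2/27$.
\end{lettertheorem}

For $n=1$ this is the classical lower Wiener bound. For $n=2$ it reads $\det Q(\theta)\ge3/R^2$, with equality for a honeycomb with three edges of equal resistance per period.

\subsection{An outline of the proofs}
The proof of \eqref{eq.huang} in \cite{H} constructs a branch of $p\cdot x$ near each component of the support. This is not possible when the support is all of $\T^n$. We work instead with the optimal flux in \eqref{eq.Q}, a divergence free measure with total value $Q(\theta)p$. It is the average of a stationary random trajectory, which is almost surely $\rho$-finite for each cost $\rho$. The ergodic theorem then leads to Theorem \ref{t.A}.

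To pass to closed paths, we split the medium into countably many components that no cost can disconnect, and a diffuse remainder. The effective tensor is additive over this splitting (Theorem \ref{t.decomp}). On a component, a field without circulation has a measurable potential, and by stationarity it does no work on the flux. A one-dimensional diffuse remainder carries no flux. This gives Theorem \ref{t.B}, together with a formula for the whole tensor $Q(\theta)$ in terms of Kirchhoff's loop law.

In the plane, closed paths come from crossings of trajectories if $Q(\theta)$ has rank two, and from level sets of the stream function if it has rank one. For Theorem \ref{t.D} we extract a finite graph from $\Gamma$.

\subsection{Literature}
\subsubsection{Singular structures}
Energies and homogenization with respect to measures were developed by Zhikov \cite{Z} and by Bouchitt\'e, Buttazzo, Seppecher and Fragal\`a \cite{BBS,BF}. Connectedness of the measure enters that theory as a property of its Sobolev space. The closest earlier result, and the only homotopy description of the kernel for rough networks that we know of, is \eqref{eq.huang}. Our Theorem \ref{t.decomp} is an analogue, for all media, of the countable decomposition in \cite[Section 5]{H}.

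\subsubsection{Paths and fluxes}
Asymptotic classes go back to Schwartzman \cite{Sc}. The representation of divergence free measures by trajectories is due to Smirnov \cite{Sm}; see \cite{PS} for metric spaces, and \cite{BG} for the decomposition into closed curves in $\R^2$ by the coarea formula. The duality between modulus and random paths is studied in \cite{ADS}, and Smirnov's theorem is used in \cite{LP} to compare definitions of Sobolev spaces. Our notion of a connected medium is an anisotropic version of the main equivalence class property of \cite{JJRRS}. Bianchini \cite{B} studies potentials of cotangent fields on metric measure spaces through a related partition defined by test plans.

\subsubsection{Finite graphs}
The constant $\kappa_n$ is an extremal determinant of the lattice of integral flows of a weighted graph; see \cite{BHN} for this lattice. The reduction to graphs of cycle rank $n$ also appears in the length minimization problem for periodic networks \cite{AG}.

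\subsection{Structure of the paper}
Section \ref{s.prelim} collects preliminaries. Theorems \ref{t.A}, \ref{t.B}, \ref{t.C} and \ref{t.D} are proved in Sections \ref{s.flux}, \ref{s.comp}, \ref{s.plane} and \ref{s.network} respectively. Appendix \ref{a.valency} is independent of the rest. It gives a negative answer to the question on maximal valency raised in \cite{H} in connection with the upper bound.

\section{Preliminaries}\label{s.prelim}

\subsection{Notations}
We fix a Borel version of $\sigma$ that is positive semi-definite with trace one everywhere. Then $|v|_*$ is Borel in $(x,v)$, and $|v|_*\ge|v|$ and $|\sigma\xi|_*=|\xi|_\sigma$. Also $|\xi\cdot v|\le|\xi|_\sigma|v|_*$ whenever $|v|_*<\infty$.

We write $L^2(\theta)$ for the Hilbert space of Borel vector fields with inner product $\langle\omega,\zeta\rangle=\int\omega\cdot\sigma\zeta\,d\mu$, modulo fields of norm zero. Unless it is called continuous, a path is a Lipschitz map from a compact interval to $\T^n$. We put $\int_\gamma\zeta=\int\zeta(\gamma)\cdot\gamma'\,dt$. The homotopy class of a closed path is $[\gamma]=\int\gamma'\,dt\in\Z^n$.

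\subsection{Costs}
A cost $\rho$ \emph{dominates} $\rho'$ if $\rho\ge c\rho'$ for some $c>0$. We use the following facts throughout.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} Countably many costs $\rho_k$ are dominated by one cost, namely $1+\sum_k2^{-k}\rho_k/(1+\norm{\rho_k}_{L^2(\mu)})$. Hence a countable union of negligible families is negligible.
\item\label{C2} A cost may be set equal to $\infty$ on a $\mu$-null Borel set $N$. Every $\rho$-finite path then has $\gamma'=0$ a.e.\ on $\gamma^{-1}(N)$, so its image meets $N$ in an $\Ha^1$-null set. In particular, Definition \ref{d.classes} does not depend on the version of $\sigma$.
\item\label{C3} If $|\zeta|_\sigma\le\ep\rho$ and $\gamma$ is $\rho$-finite, then $\int_\gamma\zeta$ converges absolutely and $|\int_\gamma\zeta|\le\ep L_\rho(\gamma)$.
\end{enumerate}

\begin{lemma}\label{l.basic}
We have $H_\theta\subset S_\theta$ and $H_\theta\subset H_{\Spt\theta}$. There is a cost $\rho_*$ such that all $\rho_*$-finite closed paths have class in $H_\theta$ and all $\rho_*$-finite trajectories have class in $S_\theta$.
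\end{lemma}

\begin{proof}
For the first inclusion, extend closed paths on $[0,1]$ periodically. For the second, take $\rho=\infty$ off $\Spt\theta$. A $\rho$-finite path is then locally constant off the support, so it is either constant or contained in the support. Finally, $\R^n\setminus S_\theta$ is covered by countably many open sets, each corresponding to a negligible family, and $\Z^n\setminus H_\theta$ is countable. Now apply \ref{C1}.
\end{proof}

\subsection{Measurability}\label{ss.meas}
Being joined by a $\rho$-finite path is an equivalence relation on $\T^n$. We call its classes \emph{$\rho$-classes}. The Lipschitz paths form a $\sigma$-compact subset of $C([0,1];\T^n)$, on which $\gamma\mapsto\int F(\gamma,\gamma')\,dt$ is Borel for every Borel $F\ge0$. The set of endpoints $\gamma(1)$ of a Borel family of paths is analytic, and hence universally measurable \cite[Theorem 21.10]{K}. In particular, every $\rho$-class is universally measurable.

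\subsection{Geometric measure theory}
Besides the coarea formula for $BV$ functions \cite[Theorem 3.40]{AFP}, we use two standard results.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} In a compact connected set of finite $\Ha^1$ measure, any two distinct points are joined by an injective Lipschitz path \cite[Proposition 3.4]{AO}.
\item\label{G2} A compactly supported integral $1$-current without boundary in Euclidean space is a countable sum of oriented simple closed Lipschitz curves, whose lengths add up to its mass \cite[4.2.25]{Fe}. This applies on $\T^2$, which embeds isometrically in $\R^4$.
\end{enumerate}

\section{Fluxes, trajectories and the kernel of a general medium}\label{s.flux}

In this section we prove Theorem \ref{t.A}, in the following equivalent form.

\begin{theorem}\label{t.general}
Every medium satisfies $\Img Q(\theta)=\Span S_\theta$.
\end{theorem}

\subsection{The optimal flux}
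Let $\mathcal G$ be the closure of $\{\nabla\varphi\ ;\ \varphi\in C^\infty(\T^n)\}$ in $L^2(\theta)$. A \emph{flux} is a vector measure $dJ=\sigma\omega\,d\mu$ with $\omega\in\mathcal G^\perp$. The condition $\omega\in\mathcal G^\perp$ says that $\nabla\cdot J=0$. Write $dJ=\tau\,d|J|$ with $\tau$ a Borel unit vector field. For every cost $\rho$,
\begin{equation}\label{eq.finite}
\int\rho\,|\tau|_*\,d|J|=\int\rho\,|\omega|_\sigma\,d\mu<\infty .
\end{equation}
Let $\omega_p$ be the orthogonal projection of the constant field $p$ onto $\mathcal G^\perp$, and let $J_p$ be its flux. By \eqref{eq.Q}, $p\cdot Q(\theta)p=\norm{\omega_p}^2$. Polarization gives $q\cdot Q(\theta)p=\langle\omega_q,\omega_p\rangle=\langle q,\omega_p\rangle$, that is,
\begin{equation}\label{eq.QJ}
Q(\theta)p=J_p(\T^n).
\end{equation}

The next lemma is a form of Fuglede's lemma.

\begin{lemma}\label{l.fuglede}
For every $p$, we have $\int_\gamma\omega_p=p\cdot[\gamma]$ for all closed paths outside a negligible family. If $p\in\ker Q(\theta)$, then $p\perp S_\theta$.
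\end{lemma}

\begin{proof}
Choose smooth $\varphi_k$ with $\norm{\nabla\varphi_k+p-\omega_p}\le4^{-k}$. Then $\rho=1+\sum_k2^k|\nabla\varphi_k+p-\omega_p|_\sigma$ is a cost. By \ref{C3}, a $\rho$-finite path from $x$ to $y$ satisfies
\[
\Big|\int_\gamma(\omega_p-p)\Big|\le|\varphi_k(y)-\varphi_k(x)|+2^{-k}L_\rho(\gamma).
\]
For $x=y$, letting $k\to\infty$ gives the first claim.

If $p\in\ker Q(\theta)$, take the representative $\omega_p=0$. Apply the inequality to a $\rho$-finite trajectory restricted to $[0,T]$, divide by $T$, and let $T\to\infty$ and then $k\to\infty$. We obtain $p\cdot[\gamma]=0$. So the trajectories with class in the open set $\{v\ ;\ p\cdot v\ne0\}$ form a negligible family.
\end{proof}

\subsection{Stationary trajectories}
Let $X$ be the compact metrizable space of $1$-Lipschitz maps $\R\to\T^n$, with locally uniform convergence. Part (a) below is Smirnov's theorem \cite{Sm}, of which we include a short proof on the torus.

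\begin{lemma}\label{l.smirnov}
For every flux $J$ there is a finite Borel measure $\eta$ on $X$, invariant under time shifts, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The image of $\eta$ under $\gamma\mapsto\gamma(0)$ is $|J|$, and $\eta$-a.e.\ $\gamma$ satisfies $\gamma'=\tau(\gamma)$ a.e.
\item For each cost $\rho$, $\eta$-a.e.\ $\gamma$ is a $\rho$-finite trajectory.
\item If $C$ is a $\mu$-measurable union of $\rho$-classes and $\zeta\in L^2(\theta)$, then
\[
\int_C\zeta\cdot dJ=\int_{\{\gamma(0)\in C\}}\Big(\int_{\gamma|_{[0,1]}}\zeta\Big)d\eta,\qquad J(C)=\int_{\{\gamma(0)\in C\}}[\gamma]\,d\eta .
\]
Moreover, $\nabla\cdot(J|_C)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $J\ne0$. Let $J^\ep$ and $m^\ep>0$ be the convolutions of $J$ and $|J|$ with the heat kernel. The smooth field $v^\ep=J^\ep/m^\ep$ satisfies $|v^\ep|\le1$, and its flow preserves $m^\ep dx$. Let $\eta^\ep$ be the image of $m^\ep dx$ under the map that sends a point to its orbit. Let $\eta$ be a weak* limit point of $\eta^\ep$ as $\ep\to0$. It is shift invariant and has marginal $|J|$.

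For a continuous field $\Phi$, the function $\gamma\mapsto\int_0^1\Phi(\gamma)\cdot\gamma'dt$ is continuous on $X$, and its $\eta^\ep$-integral is $\int\Phi\cdot J^\ep dx$. Hence
\[
\int_X\int_0^1\Phi(\gamma)\cdot\gamma'\,dt\,d\eta=\int\Phi\cdot dJ.
\]
This is an identity of vector measures, so it extends to bounded Borel $\Phi$. For $\Phi=\tau$ the right side is $\eta(X)$. Since $|\gamma'|\le1$, this forces $\gamma'=\tau(\gamma)$ a.e.\ on $[0,1]$, and (a) follows by invariance.

By (a) and \eqref{eq.finite}, the function $L_\rho(\gamma|_{[0,1]})$ is $\eta$-integrable. Apply Birkhoff's theorem for the unit shift to this function and to $\int_0^1\gamma'dt$. Forward and backward averages have the same limit a.e., so we obtain (b).

By (b), $1_C(\gamma(t))$ is independent of $t$ for $\eta$-a.e.\ $\gamma$. The first identity in (c) now follows from (a) and Fubini's theorem. The second follows from the first, with constant $\zeta$, and Birkhoff's theorem. Finally, for smooth $\varphi$,
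\[
\int_C\nabla\varphi\cdot dJ=\int_X\big((1_C\varphi)(\gamma(1))-(1_C\varphi)(\gamma(0))\big)\,d\eta=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general}]
Lemma \ref{l.fuglede} gives $S_\theta\subset(\ker Q(\theta))^\perp=\Img Q(\theta)$. Conversely, apply Lemma \ref{l.smirnov} to $J_p$ and the cost $\rho_*$ of Lemma \ref{l.basic}. Then $[\gamma]\in S_\theta$ for $\eta$-a.e.\ $\gamma$, and \eqref{eq.QJ} gives $Q(\theta)p=\int[\gamma]\,d\eta\in\Span S_\theta$.
\end{proof}

\section{Components, the loop law and one-dimensional media}\label{s.comp}

In this section we isolate the part of a medium on which conduction is governed by closed paths.

\begin{definition}
A medium is \emph{connected} if for every cost $\rho$ some $\rho$-class has full $\mu$-measure. It is \emph{diffuse} if for some cost $\rho$ all $\rho$-classes are $\mu$-null.
\end{definition}

\begin{theorem}\label{t.decomp}
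Every medium has a canonical decomposition $\theta=\theta_0+\sum_{i\ge1}\theta_i$ into at most countably many mutually singular media, where $\theta_0$ is diffuse and each $\theta_i$ with $i\ge1$ is connected. It satisfies
\[
Q(\theta)=Q(\theta_0)+\sum_{i\ge1}Q(\theta_i).
\]
For $i\ge1$, the set $H_{\theta_i}$ is a subgroup of $\Z^n$ contained in $H_\theta$.
\end{theorem}

We call $\theta_0$ the \emph{diffuse part} and the other $\theta_i$ the \emph{components} of $\theta$.

\begin{theorem}\label{t.loop}
Suppose that the diffuse part of $\theta$ is one-dimensional, as is the case if $\theta$ is one-dimensional or connected. Then
\begin{equation}\label{eq.loop}
p\cdot Q(\theta)p=\min\Big\{\int|\omega|_\sigma^2\,d\mu\ ;\ \int_\gamma\omega=p\cdot[\gamma]\text{ for all closed $\gamma$ outside a negligible family}\Big\}.
\end{equation}
In particular, $\ker Q(\theta)=H_\theta^\perp$.
\end{theorem}

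The two theorems together show that asymptotic classes are needed only for the diffuse part. For every medium,
\[
\ker Q(\theta)=S_{\theta_0}^\perp\cap\bigcap_{i\ge1}H_{\theta_i}^\perp .
\]

\begin{corollary}\label{c.strata}
Let $\theta=\theta'+\sum_jA_j\Ha^{k_j}|_{M_j}$ be a medium, where $\theta'$ is one-dimensional and the $M_j$ are countably many embedded $C^1$ submanifolds of dimensions $1\le k_j\le n$. Suppose that $A_j\ge a_jP_j$, where $P_j$ is the orthogonal projection onto the tangent space of $M_j$, $a_j>0$, and $1/a_j\in L^1_{\rm loc}(M_j)$. Then the conclusions of Theorem \ref{t.loop} hold.
\end{corollary}

Before the proofs we give two examples on the sharpness of these statements.

\subsection{Examples}
The first example adapts Denjoy's construction \cite{D}. It completes the statement of Theorem \ref{t.B}.

\begin{example}\label{ex.denjoy}
Let $n\ge2$, and let $h$ be a nondecreasing gauge function with $h(r)/r\to0$ as $r\to0$. We construct an isotropic medium with
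\[
\Ha^h(\Spt\theta)=0,\qquad H_\theta=H_{\Spt\theta}=\{0\},\qquad Q(\theta)\ne0,
\]
and with $Q(\theta)>0$ if $n\ge3$.

We start with $n=2$. Fix an irrational $\alpha\in(0,1)$. Choose $\ell_k>0$, $k\in\Z$, with sum $1$, such that the tails $\delta_N=\sum_{|k|>N}\ell_k$ satisfy
\begin{equation}\label{eq.tails}
Nh(\delta_N)/\delta_N\to0,\qquad N^2\delta_N\to0 .
\end{equation}
Let $F:\R\to\R$ be a strictly increasing pure jump function with jump $\ell_k$ at each point of $k\alpha+\Z$. Then $F(s+1)=F(s)+1$. The set $D$ of one-sided limits $F(s\pm)$ is closed and Lebesgue null. The rule $f(F(s\pm))=F((s+\alpha)\pm)$ defines an increasing homeomorphism of $D$ that commutes with integer translations. For $c\in D$, let $y_c:\R\to\R$ interpolate linearly between the values $y_c(m)=f^m(c)$, $m\in\Z$. The map $(x,c)\mapsto(x,y_c(x))$ is a homeomorphism of $\R\times D$ onto a closed periodic set. Let $K\subset\T^2$ be the projection of this set.

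Since $D$ is totally disconnected, a continuous path in $K$ lifts to the graph of a single $y_c$. For $(m,k)\in\Z^2\setminus\{0\}$ and all $c\in D$, the number $f^m(c)-c-k$ has the sign of $m\alpha-k\ne0$. So does $y_c(x+m)-y_c(x)-k$, which is a convex combination of two such numbers. Hence $H_K=\{0\}$.

The points $k\alpha$ with $|k|\le N+1$ cut the circle into $2N+3$ open arcs. On each of them $F$ and $F(\cdot+\alpha)$ oscillate by at most $\delta_N$. So $K$ lies within distance $\delta_N$ of $2N+3$ segments of length at most $\sqrt2$, and is covered by $O(N/\delta_N)$ sets of diameter at most $\delta_N$. By \eqref{eq.tails}, $\Ha^h(K)=0$.

Let $w$ be the image of Lebesgue measure on $[0,1]^2$ under
\[
\Psi(x,s)=\big(x,(1-x)F(s)+xF(s+\alpha)\big)\in K.
\]
For smooth $\varphi$ on $\T^2$ the function $s\mapsto\varphi(0,F(s))$ is $1$-periodic, and $\int_0^1(F(s+\alpha)-F(s))\,ds=\alpha$. Therefore
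\[
\int_0^1\!\!\int_0^1(\nabla\varphi(\Psi)+p)\cdot\partial_x\Psi\,dx\,ds=p_1+\alpha p_2 .
\]
As $|\partial_x\Psi|^2\le2$, the medium $\theta=Iw$ satisfies $p\cdot Q(\theta)p\ge\frac12(p_1+\alpha p_2)^2$.

For $n\ge3$, place a copy $(K_i,w_i)$ of $(K,w)$ in the coordinates $(i,i+1)$ of $\T^n$, with $i$ taken modulo $n$. The difference set $K_i-K_j$ has Lebesgue measure $O(N^2\delta_N^{n-2})$ for every $N$, so it is null. After generic translations the compact sets $K_i$ are therefore disjoint, and their union contains no noncontractible closed path. The medium $\theta=I\sum_iw_i$ satisfies $p\cdot Q(\theta)p\ge\frac12\sum_i(p_i+\alpha p_{i+1})^2$. This is positive for $p\ne0$, because $\alpha<1$.
\end{example}

One might hope to describe $H_\theta$ on a network by testing the resistance $\int a^{-1}d\Ha^1$ of each closed path separately. The second example, based on the familiar finite energy flow on a binary tree, shows that families of paths are needed even when the support has finite length.

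\begin{example}\label{ex.tree}
To a word $\ep\in\{\pm1\}^k$, $k\ge0$, attach the point $(-4^{-k}/2,\sum_{j\le k}\ep_j4^{-j})$. For $k\ge1$, join it to its parent by a segment, called an edge of level $k$. Let $\Gamma\subset\T^2$ be the closure of the union of this tree and its reflection in $\{x_1=0\}$. The two trees share their root, and their ends meet in a Cantor set of zero length. Thus $\Ha^1(\Gamma)<\infty$. On each edge let $a$ equal the length of that edge, and put $d\theta=aI\,d\Ha^1|_\Gamma$.

Every edge has resistance $1$. A noncontractible closed path in $\Gamma$ joins the root to the Cantor set, so it covers infinitely many edges and has infinite resistance. On the other hand, each infinite word defines a closed path of class $e_1$, along which $\nabla\varphi+e_1$ has integral $1$. A uniformly random word uses a given edge of level $k$ with probability $2^{-k}$. Averaging and applying the Cauchy--Schwarz inequality gives
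\[
1\le\Big(2\sum_{k\ge1}2^k4^{-k}\Big)\int_\Gamma|\nabla\varphi+e_1|^2a\,d\Ha^1 .
\]
Hence $e_1\cdot Q(\theta)e_1\ge1/2$.
\end{example}

\subsection{Proof of Theorem \ref{t.decomp}}
For a cost $\rho$, let $m(\rho)=\sum_C\mu(C)^2$, summed over the $\rho$-classes of positive measure. If $\rho$ dominates $\rho'$, then its classes refine those of $\rho'$, so $m(\rho)\le m(\rho')$. By \ref{C1}, $m$ attains its infimum at some cost $\rho_0$. Let $C_1,C_2,\dots$ be the $\rho_0$-classes of positive measure, let $C_0$ be the complement of their union, and set $\theta_i=\theta|_{C_i}$. We keep this notation for the rest of the paper.

For every cost $\rho$ we have $m(\rho+\rho_0)=m(\rho_0)$. The squared measures of the pieces of $C_i$ can add up to $\mu(C_i)^2$ only if one piece has full measure. Consequently,
\begin{equation}\label{eq.stable}
\text{for every cost $\rho$ and every $i\ge1$, some $(\rho+\rho_0)$-class in $C_i$ has measure $\mu(C_i)$.}
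\end{equation}
Applied to two minimizers of $m$, this shows that the decomposition does not depend on $\rho_0$, up to the order of the components.

The cost $\rho_0$ shows that $\theta_0$ is diffuse. Let $i\ge1$, let $\rho'$ be a cost for $\theta_i$, and let $B\supset C_i$ be a Borel set with $\mu(B\setminus C_i)=0$. Then $1+1_B\rho'$ is a cost for $\theta$. The paths provided by \eqref{eq.stable} for this cost stay in $C_i$, so they are $\rho'$-finite. Hence $\theta_i$ is connected.

For $i\ge0$, the field $\omega_p-p$ is a limit of smooth gradients in $L^2(\theta_i)$. By Lemma \ref{l.smirnov}(c), $\omega_p$ is orthogonal to all smooth gradients in $L^2(\theta_i)$. So $\omega_p$ is also the optimal field for $\theta_i$, and \eqref{eq.QJ} gives
\begin{equation}\label{eq.Qi}
Q(\theta_i)p=J_p(C_i).
\end{equation}
Summing over $i$ proves additivity.

A cost for $\theta$ is a cost for $\theta_i$, so $H_{\theta_i}\subset H_\theta$. The set $H_{\theta_i}$ is symmetric and contains $0$. Let $i\ge1$, let $q,q'\in H_{\theta_i}$ be nonzero, and let $\rho$ be a cost for $\theta_i$ with class $C$ of full measure. Raise $\rho$ to $\infty$ on a $\theta_i$-null Borel set containing $\T^n\setminus C$. There are closed paths of classes $q$ and $q'$ that are finite for this larger cost. They are nonconstant, so they meet $C$ by \ref{C2}. Connecting them by a $\rho$-finite path, traversed in both directions, gives a $\rho$-finite closed path of class $q+q'$. Thus $q+q'\in H_{\theta_i}$. \qed

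\subsection{Proofs of Theorem \ref{t.loop} and Corollary \ref{c.strata}}
We need two lemmas.

\begin{lemma}\label{l.potential}
Let $\zeta$ be a Borel vector field and $\rho\ge|\zeta|_\sigma$ a cost. Suppose that $\int_\gamma\zeta=0$ for all $\rho$-finite closed paths. Then $\int_C\zeta\cdot dJ=0$ for every $\rho$-class $C$ and every flux $J$.
\end{lemma}

\begin{proof}
Fix $x_0\in C$. For $x\in C$ let $u(x)=\int_\gamma\zeta$, where $\gamma$ is any $\rho$-finite path from $x_0$ to $x$. Put $u=0$ off $C$. By \ref{C3} and the hypothesis, $u$ is finite and well defined. It is universally measurable by Section \ref{ss.meas}, since each set $C\cap\{u>s\}$ consists of the endpoints of a Borel family of paths.

Let $\eta$ be as in Lemma \ref{l.smirnov}. For $\eta$-a.e.\ $\gamma$,
\[
g(\gamma):=1_C(\gamma(0))\int_{\gamma|_{[0,1]}}\zeta=u(\gamma(1))-u(\gamma(0)).
\]
Here $g\in L^1(\eta)$ and $\int g\,d\eta=\int_C\zeta\cdot dJ$. As $u$ need not be integrable, consider its truncation $u_M$ at the levels $\pm M$. The function $u_M(\gamma(1))-u_M(\gamma(0))$ has integral zero by shift invariance. It is bounded by $|g|$ and converges to $g$ as $M\to\infty$. Hence $\int g\,d\eta=0$.
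\end{proof}

\begin{lemma}\label{l.nodiffuse}
If $\theta_0$ is one-dimensional, then $|J|(C_0)=0$ for every flux $J$.
\end{lemma}

\begin{proof}
We have $C_0\subset E\cup N$, where $E$ and $N$ are Borel, $\Ha^1|_E$ is $\sigma$-finite and $\mu(N)=0$. Let $\rho=\infty$ on $N$ and $\rho=\rho_0$ elsewhere. A $\rho$-class in $C_0$ that is not a singleton contains the image $Y$ of a nonconstant $\rho$-finite path. By \ref{C2}, $\Ha^1(Y\cap E)=\Ha^1(Y)>0$. Distinct classes are disjoint, so by $\sigma$-finiteness there are only countably many such classes. Each of them is $\mu$-null by the definition of $C_0$, and hence $|J|$-null. On the other hand, by Lemma \ref{l.smirnov}(a) and (b), $|J|$-a.e.\ point lies on a nonconstant $\rho$-finite path. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.loop}]
By Lemma \ref{l.fuglede}, $\omega_p$ is admissible in \eqref{eq.loop}, and its energy is $p\cdot Q(\theta)p$. Let $\omega\in L^2(\theta)$ be admissible, and let $\rho_1$ be a cost such that the constraint holds on all $\rho_1$-finite closed paths. Put $\zeta=\omega-p$ and $\rho=\rho_0+\rho_1+|\zeta|_\sigma$. By Lemma \ref{l.nodiffuse} and \eqref{eq.stable}, $J_p$ is concentrated on countably many $\rho$-classes. Lemma \ref{l.potential} gives $\int\zeta\cdot dJ_p=0$, that is,
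\[
\langle\omega,\omega_p\rangle=\langle p,\omega_p\rangle=\norm{\omega_p}^2 .
\]
Hence $\norm\omega\ge\norm{\omega_p}$, which proves \eqref{eq.loop}.

If $p\perp H_\theta$, then $\omega=0$ is admissible by Lemma \ref{l.basic}, so $p\in\ker Q(\theta)$. The converse follows from Lemma \ref{l.fuglede} and $H_\theta\subset S_\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.strata}]
It suffices to show that $\Ha^{k_j}(M_j\cap C_0)=0$ for each $j$, since then $\theta_0\le\theta'$. We drop the index $j$. The measure $a\Ha^k|_M$ is at most $\mu$; let $f$ be its density. At $\Ha^k$-a.e.\ point of $M$ we have $f>0$ and $\sigma\ge fP$, and so $|v|_*\le f^{-1/2}|v|$ for tangent vectors $v$. Put $g=\rho_0f^{-1/2}$ at these points and $g=\infty$ on the rest of $M$. Then
\[
\int_Mg^2a\,d\Ha^k\le\int\rho_0^2\,d\mu<\infty,
\]
so $g\in L^1_{\rm loc}(M)$ by the Cauchy--Schwarz inequality.

In a relatively compact coordinate ball, Fubini's theorem shows that $g$ is integrable along the coordinate segment between almost every pair of points. Such a segment is $\rho_0$-finite. So $\Ha^k$-almost all of the ball lies in one $\rho_0$-class, and this class has positive $\mu$-measure. Countably many such balls cover $M$.
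\end{proof}

\section{Resilience and reticulation in dimension \texorpdfstring{$n=2$}{n=2}}\label{s.plane}

In this section we prove Theorem \ref{t.C}. We also show that a resilient planar medium conducts through a single component.

\begin{theorem}\label{t.plane}
Every medium on $\T^2$ satisfies $H_\theta=\Z^2\cap\Img Q(\theta)$. The following statements are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $Q(\theta)$ is positive definite.
\item $H_\theta$ spans $\R^2$.
\item Some component $\theta_i$ satisfies $H_{\theta_i}=\Z^2$.
\end{enumerate}
In this case $Q(\theta)=Q(\theta_i)$ and $\Spt\theta$ is reticulate.
\end{theorem}

The first lemma is the fixed point argument of \cite[Section 6.5]{H}, with sublinear errors in place of bounded ones.

\begin{lemma}\label{l.cross}
If two trajectories in $\T^2$ have linearly independent classes, then any two of their lifts intersect.
\end{lemma}

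\begin{proof}
Write the lifts as $\tilde\gamma_i(t)=tv_i+r_i(t)$ with $r_i(t)=o(|t|)$. The linear map $A(t,s)=tv_1-sv_2$ is invertible. The continuous map $(t,s)\mapsto A^{-1}(r_2(s)-r_1(t))$ sends a large closed ball into itself. By Brouwer's theorem it has a fixed point, at which $\tilde\gamma_1(t)=\tilde\gamma_2(s)$.
\end{proof}

The second lemma is a periodic version of the level set decomposition used in \cite{BG}. The integrality assumption is what makes the level sets close up.

\begin{lemma}\label{l.level}
Let $J$ be a flux on $\T^2$ with $J(\T^2)\in\Z^2\setminus\{0\}$. For every cost $\rho$ there is a $\rho$-finite simple closed path of nonzero class.
\end{lemma}

\begin{proof}
The periodic extension of $J$ equals $\nabla^\perp\psi$ for some $\psi\in BV_{\rm loc}(\R^2)$, where $\nabla^\perp=(-\partial_2,\partial_1)$. The mean $m$ of $\nabla\psi$ lies in $\Z^2$, and $\psi(x+z)=\psi(x)+m\cdot z$ for $z\in\Z^2$. For $0<t<1$ put
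\[
T_t=\sum_{k\in\Z}\nabla^\perp1_{\{\psi>t+k\}},\qquad \nu_t=\sum_{k\in\Z}|\nabla1_{\{\psi>t+k\}}| .
\]
By the coarea formula, these sums converge locally in mass for a.e.\ $t$. They are periodic because $m\cdot z\in\Z$. Thus $T_t$ defines an integral $1$-current without boundary on $\T^2$. Moreover, $|T_t|\le\nu_t$, $\int_0^1T_t\,dt=J$ and $\int_0^1\nu_t\,dt=|J|$. It follows that
\[
\int_0^1\!\!\int\tau\cdot dT_t\,dt=|J|(\T^2)=\int_0^1\nu_t(\T^2)\,dt,
\]
which forces $T_t=\tau\nu_t$ for a.e.\ $t$. By \eqref{eq.finite}, also $\int\rho|\tau|_*\,d\nu_t<\infty$ for a.e.\ $t$. Since $J(\T^2)\ne0$, we can fix such a $t$ with $T_t(\T^2)\ne0$.

Decompose $T_t$ into simple closed paths $\gamma_j$ by \ref{G2}. There is no cancellation of mass, so the paths are oriented by $\tau$ and $\sum_jL_\rho(\gamma_j)=\int\rho|\tau|_*\,d\nu_t<\infty$. Finally $\sum_j[\gamma_j]=T_t(\T^2)\ne0$, so one of them has nonzero class.
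\end{proof}

\begin{proof}[Proof of Theorem \ref{t.plane}]
Lemma \ref{l.basic} and Theorem \ref{t.general} give $0\in H_\theta\subset\Z^2\cap\Img Q(\theta)$. For the reverse inclusion we may assume that $\Img Q(\theta)$ contains a nonzero lattice point.

Suppose first that $\Img Q(\theta)=\R q$ with $q\in\Z^2$ primitive. By \eqref{eq.QJ} there is a flux with total value $q$. Given a cost $\rho$, apply Lemma \ref{l.level} to $\rho+\rho_*$. The resulting path has a nonzero class in $H_\theta\subset\Z q$. A noncontractible simple closed curve on $\T^2$ has primitive class, so this class is $\pm q$. Repeating or reversing the path gives $\rho$-finite closed paths in all classes of $\Z q$. Hence $H_\theta=\Z q$.

Suppose next that $Q(\theta)>0$, and let $\rho$ be a cost. By Theorem \ref{t.general}, $S_\theta$ contains two independent vectors. So there are $\rho$-finite trajectories $\gamma_1,\gamma_2$ with independent classes. Let $z\in\Z^2$. By Lemma \ref{l.cross}, $\tilde\gamma_2$ meets $\tilde\gamma_1$ at a point $x$ and meets $\tilde\gamma_1+z$ at a point $y$. Go from $x$ to $y$ along $\tilde\gamma_2$, and then from $y$ to $x+z$ along $\tilde\gamma_1+z$. The projection is a $\rho$-finite closed path of class $z$. Hence $H_\theta=\Z^2$. This proves the identity, and with it the equivalence of (a) and (b).

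Since $H_{\theta_i}\subset H_\theta$, (c) implies (b). Assume (a), and take $\gamma_1,\gamma_2$ as above for $\rho=\rho_0$. They intersect, so they lie in one $\rho_0$-class $C$. Every $\rho_0$-finite trajectory of nonzero class meets one of them, and so lies in $C$ too. By Lemma \ref{l.smirnov}(c), $J_p(C)=J_p(\T^2)$ for all $p$. In particular $\mu(C)>0$, so $C=C_i$ for some $i\ge1$, and $Q(\theta_i)=Q(\theta)$ by \eqref{eq.Qi}. The identity already proved, applied to $\theta_i$, gives (c). By additivity all other components have zero effective tensor, so $i$ is unique.

Finally, by Lemma \ref{l.basic} the support contains closed paths of classes $e_1$ and $e_2$. They intersect, so they lie in one component of $\Spt\theta$.
\end{proof}

\section{A sharp lower Wiener bound on networks}\label{s.network}

In this section we prove Theorem \ref{t.D}, for tensors of any rank. We first define the constants. Let $G$ be a finite graph with oriented edges $e$, resistances $r_e>0$ and first Betti number $k$. Let $c_1,\dots,c_k$ be a basis of the group $H_1(G;\Z)$ of integer cycles, and put
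\[
M_{ij}=\sum_er_e\,c_i(e)\,c_j(e).
\]
The matrix $M$ is positive definite, and its determinant does not depend on the basis. Define
\begin{equation}\label{eq.kappa}
\kappa_k=\sup\Big\{\det M\ ;\ G\text{ has first Betti number $k$ and }\sum_er_e=1\Big\}.
\end{equation}

\begin{theorem}\label{t.network}
Let $d\theta=aI\,d\Ha^1|_\Gamma$ be a medium with $\Gamma$ closed and $R=\int_\Gamma a^{-1}d\Ha^1<\infty$. Then $H_\theta=H_\Gamma$ and $\ker Q(\theta)=H_\Gamma^\perp$. If $k=\dim\Span H_\Gamma\ge1$, then the nonzero eigenvalues of $Q(\theta)$ satisfy
\begin{equation}\label{eq.det}
\lambda_1\cdots\lambda_k\ge\frac1{\kappa_kR^k}.
\end{equation}
The constant is optimal for all $1\le k\le n$.
\end{theorem}

By the Cauchy--Schwarz inequality, $\Ha^1(\Gamma)<\infty$ under these assumptions. The lift of a continuous closed path in $\Gamma$ therefore has a compact image of finite length. By \ref{G1},
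\begin{equation}\label{eq.inj}
\text{every $q\in H_\Gamma\setminus\{0\}$ is the class of a closed Lipschitz path in $\Gamma$ with injective lift,}
\end{equation}
as observed in \cite[Section 6.4]{H}. Cutting the lift into pieces of diameter less than $1$, we see that such a path is a finite concatenation of injective paths.

\subsection{Finite graphs}

\begin{lemma}\label{l.kappa}
We have $\kappa_k\le1/k!$, and $\kappa_1=1$, $\kappa_2=1/3$, $\kappa_3=2/27$.
\end{lemma}

\begin{proof}
Use the fundamental cycles of a spanning forest, for which the matrix $(c_i(e))$ is totally unimodular. The vectors $v_e=(c_i(e))_i$ then have the same independent subsets over $\R$ and modulo $2$. By the Cauchy--Binet formula, $\det M$ is the sum of the products $r_{e_1}\cdots r_{e_k}$ over the independent sets of $k$ edges. Hence $\det M\le1/k!$. A circle gives $\kappa_1=1$.

Now group the edges according to $v_e$ modulo $2$, and add the resistances within each group. For $k=2$ we get $\det M=s_1s_2+s_2s_3+s_3s_1$ with $s_1+s_2+s_3\le1$, so $\det M\le1/3$. Equality holds for two vertices joined by three equal edges.

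For $k=3$, one of the seven nonzero vectors modulo $2$ does not occur, because the Fano plane cannot be realized over $\R$. The other six can be identified with the edges of the complete graph $K_4$ so that independent triples are spanning trees. So $\det M$ is the spanning tree polynomial of $K_4$, in six nonnegative variables of sum at most $1$. This polynomial is log-concave by the matrix-tree theorem, and the symmetries of $K_4$ act transitively on its variables. It is therefore largest when all variables equal $1/6$, where its value is $16/6^3=2/27$. This value is attained by $G=K_4$ with equal resistances.
\end{proof}

By a finite graph in $\Gamma$ we mean a union of finitely many points and injective Lipschitz arcs in $\Gamma$ that meet only at endpoints.

\begin{lemma}\label{l.graph}
There is a finite graph $G\subset\Gamma$ such that the map $H_1(G;\R)\to\R^n$ induced by inclusion is an isomorphism onto $\Span H_\Gamma$.
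\end{lemma}

\begin{proof}
We claim that, given an injective path $\beta$ in $\Gamma$, any finite graph $G\subset\Gamma$ can be enlarged to one that contains a path homotopic to $\beta$ in $\T^n$ with fixed endpoints. First add the endpoints of $\beta$ to $G$. There is $\delta\in(0,1/8)$ such that any two points of $G$ at distance less than $\delta$ are joined in $G$ by a path of diameter less than $1/8$. Partition $\beta$ into pieces of diameter less than $\delta$. A partition point outside $G$ lies in a maximal open subarc of $\beta$ disjoint from $G$. Add these finitely many subarcs to $G$. The rest of $\beta$ consists of finitely many pieces of diameter less than $\delta$ with endpoints in $G$. Replace each of them by a path in $G$ of diameter less than $1/8$. This does not change the homotopy class, and the claim follows.

By \eqref{eq.inj} and the claim, there is a finite graph for which the map is onto $\Span H_\Gamma$. If a nonzero cycle $c$ is in its kernel, delete the interior of an edge $e$ with $c(e)\ne0$. The image is unchanged, since subtracting a multiple of $c$ removes $e$ from any cycle. After finitely many steps the map is injective.
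\end{proof}

\subsection{Proof of Theorem \ref{t.network}}
Lemma \ref{l.basic} gives $H_\theta\subset H_\Gamma$. For every cost $\rho$,
\[
\int_\Gamma\rho\,d\Ha^1\le R^{1/2}\Big(\int_\Gamma\rho^2a\,d\Ha^1\Big)^{1/2}<\infty .
\]
Here $\sigma=I/n$ and $|v|_*=\sqrt n\,|v|$, so every injective path in $\Gamma$ is $\rho$-finite. By \eqref{eq.inj}, $H_\Gamma\subset H_\theta$. The kernel is now given by Theorem \ref{t.loop}.

Let $G$ be as in Lemma \ref{l.graph}, with $r_e=\int_ea^{-1}d\Ha^1$. Let $B$ be the $n\times k$ matrix whose columns are the classes of $c_1,\dots,c_k$ in $\Z^n$. It is an integer matrix of rank $k$, so $\det(B^TB)\ge1$. For $c=\sum_it_ic_i$ and smooth $\varphi$,
\[
p\cdot Bt=\sum_ec(e)\int_e(\nabla\varphi+p)\le(t\cdot Mt)^{1/2}\Big(\int_\Gamma|\nabla\varphi+p|^2a\,d\Ha^1\Big)^{1/2}.
\]
The choice $t=M^{-1}B^Tp$ gives $Q(\theta)\ge BM^{-1}B^T$. Both matrices have rank $k$. Since eigenvalues are monotone and $\sum_er_e\le R$,
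\[
\lambda_1\cdots\lambda_k\ge\frac{\det(B^TB)}{\det M}\ge\frac1{\kappa_kR^k}.
\]

To prove optimality, we first note that $Q(\theta)=BM^{-1}B^T$ when $\Gamma=G$. Indeed, take $t=M^{-1}B^Tp$ again, and on each edge $e$ let $\omega$ be $c(e)/a$ times the unit tangent. Its circulation along $c_j$ is $(Mt)_j=(B^Tp)_j$. By the area formula, its circulation along a closed path in $G$, when absolutely convergent, depends only on the homology class of the path in $G$. So $\omega$ is admissible in \eqref{eq.loop}, and its energy is $t\cdot Mt=p\cdot BM^{-1}B^Tp$.

If $n\ge3$, any graph in \eqref{eq.kappa} can be mapped into $\T^n$ so that $c_i$ has the $i$-th coordinate vector as its class. By general position the map can be taken to be a piecewise linear embedding. Choose $a$ constant on each edge so as to produce the given resistances. Then $R=1$ and $\lambda_1\cdots\lambda_k=1/\det M$, so the constant cannot be improved. If $n\le2$, use a coordinate circle for $k=1$. For $k=2$ use the honeycomb formed by the segments from $(1/3,1/3)$ to $(0,0)$, $(1,0)$ and $(0,1)$, each with resistance $1/3$. \qed

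\appendix

\section{Irreducible stationary networks of large valency}\label{a.valency}

A \emph{stationary network} is a nonempty finite union of segments in $\T^2$ such that at each point the outgoing unit tangents sum to zero. The number of these tangents is the \emph{valency} of the point. The network is \emph{irreducible} if it is not a union of two distinct stationary networks. Stationary networks give media that attain the upper Wiener bound, and Huang \cite[Section 4.4]{H} asks whether the valency of the irreducible ones is bounded. It is not.

\begin{theorem}
For every odd prime $k$ there is an irreducible stationary network in $\T^2$ with a point of valency $k$.
\end{theorem}

\begin{proof}
Let $u_0=e_1,u_1,\dots,u_{k-1}$ be the $k$-th roots of unity. As $k$ is prime, a relation $\sum_j\ep_ju_j=0$ with $\ep_j\in\{0,\pm1\}$ forces all $\ep_j$ to be equal. The same is true for all nearby tuples of unit vectors, and these vectors are pairwise nonparallel.

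Consider the equation $\sum_j(z_j-x)/|z_j-x|=0$. Its derivative in $x$ at $(x,z)=(0,u)$ is $-\frac k2I$. So it has a smooth local solution $x=\xi(z)$ with $\xi(u)=0$ and $\partial_{z_0}\xi(u)e_2=\frac2ke_2$. For large $N$ choose lattice points $z_j=Nu_j+O(1)$, and put $x=N\xi(z/N)$. Replacing $z_0$ by $z_0+e_2$ moves $x$ by $\frac2ke_2+o(1)$, so we may assume that $x\notin\Z^2$. The unit vectors $w_j=(z_j-x)/|z_j-x|$ sum to zero and are close to the $u_j$.

Follow the ray from $x$ in direction $w_j$ up to its first lattice point. This segment projects injectively to $\T^2$, since otherwise it would contain an earlier lattice point. Distinct projected segments meet in finite sets. Their union $\Gamma$ is a stationary network, because the tangents at the endpoints balance at $x$ and at $0$.

Every stationary subnetwork of $\Gamma$ is a union of its finitely many edges. So there is a minimal one $\Gamma'$, and it is irreducible. Choose $j$ such that $\Gamma'$ contains a nondegenerate piece of the $j$-th segment, and let $y$ be an endpoint of a maximal such piece. The balance of $\Gamma'$ at $y$ reads $\sum_i\ep_iw_i=0$ with $\ep_i\in\{0,\pm1\}$ and $\ep_j\ne0$. Hence all $\ep_i$ are equal and nonzero, and $y$ has valency $k$ in $\Gamma'$.
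\end{proof}

\end{document}
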